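\documentclass[aps,pre,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Energy Exchange Models: Existence of the Absorbing Transition\\ and Failure of Directed Percolation Scaling at the Conserved Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of threshold energy exchange models with dissipation $\lambda$ and noise amplitude $\sigma$ have suggested an absorbing phase transition of directed percolation (DP) type, even at the conserved point $\lambda=1$, $\sigma=0$. We prove that both phases exist for every $\lambda<1$ and at the conserved point, where the dynamics is neither abelian nor monotone. There the critical density for random initial conditions lies in $[1/12,1]$. We then prove that dynamic scaling of the conserved model on the infinite line requires $\nu_\parallel\ge2$, and that scaling of its fluctuations requires $\nu_\perp\ge2$. The DP values, $1.73$ and $1.10$, are excluded. These bounds hold for random initial conditions, for natural initial conditions prepared in any finite time, and for any ergodic state perturbed by arbitrarily weak independent gamma noise.
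\end{abstract}

\maketitle

\section{Introduction}

Continuous transitions into absorbing states usually fall in the directed percolation (DP) class \cite{Hinrichsen}. In one dimension its exponents are known accurately from series expansions \cite{Jensen}: $\alpha=0.15946$, $\beta=0.27649$, $\nu_\parallel=1.7338$ and $\nu_\perp=1.0969$.

Whether a conserved field changes this class has long been debated. A separate class was proposed in Ref.~\cite{Rossi}. Ref.~\cite{nomanna} argued instead that the deviations from DP are transient. In that picture a random initial state acts like quenched disorder, which the dynamics slowly removes. Basu, Basu and Mohanty \cite{BBM} reached the same conclusion for the energy exchange model (EEM). They reported DP exponents along its whole critical line, conserved endpoint included, and attributed earlier non-DP estimates \cite{Ghosh} to an undershooting of the activity. Later work on related models favours a separate class. The conserved field theory maps to interface depinning \cite{LW}, and large simulations of the Oslo model give depinning exponents \cite{GDM}. In the Manna model the measured decay exponent depends on the initial condition \cite{KK}. This evidence is numerical or field theoretic.

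Rigorous results exist for stochastic sandpiles and activated random walks \cite{RS,PR,HJJ}, and they rest on the abelian property. The EEM lacks it, since updating one bond can deactivate the next. It is not monotone either, since extra energy can activate a bond and so lower the energy of a neighbour. To our knowledge, even the existence of its transition had not been proved.

Here we prove that the transition exists. At the conserved point the tool is an explicit nonlocal Lyapunov function. We also prove exponent inequalities for the conserved model which DP violates, so the anomalous relaxation is not a transient. The inequalities adapt the idea of Harris \cite{Harris}, in the rigorous form of Chayes, Chayes, Fisher and Spencer \cite{CCFS}, who treated quenched disorder. We apply it to the initial state inside a light cone, where it does not matter how the dynamics later rearranges the disorder.

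Section~\ref{sec:model} defines the model and Sec.~\ref{sec:phase} treats $\lambda<1$. The main results, on the conserved model, are in Sec.~\ref{sec:cons}.

\section{The Model}\label{sec:model}

Each site $i\in\mathbb Z$ carries an energy $E_i\ge0$. We call the site \emph{hot} if $E_i\ge1$ and \emph{cold} otherwise. The bond $(i,i+1)$ is active, $\tau_i=1$, if it contains a hot site; otherwise $\tau_i=0$. Every bond has an independent Poisson clock of rate one. Each ring carries independent uniform variables $r\in(0,1)$ and $\xi\in(0,\sigma)$. A ring of an inactive bond does nothing. A ring of an active bond is an \emph{update},
\begin{equation}
(E_i,E_{i+1})\to(r,1-r)\,(\lambda S_i+\xi),
\end{equation}
where $S_i=E_i+E_{i+1}$. Note that $S_i\ge1$ at every update.

Initial states are translation invariant, have finite mean energy, and are independent of the clocks and of $r,\xi$. The order parameter is $\rho_a(t)=\langle\tau_0(t)\rangle$, and $\int_0^\infty\rho_a\,dt$ is the mean number of updates per bond. The system \emph{fixates} if almost surely every bond is updated finitely often. In that case every bond is eventually inactive and $\rho_a(t)\to0$.

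{\it Light cone:} Take an interval $J$ at time $T$ and follow it backwards in time. Add one site whenever the bond leading out of either end rings. The two ends move as independent Poisson processes of rate one. At time zero we obtain an interval $I$, determined by the clocks alone, with
\begin{equation}
|I|=|J|+\mathrm{Poisson}(2T).\label{eq:cone}
\end{equation}
Given the clocks and the variables $r,\xi$, the history of $J$ up to time $T$ is a function of the initial energies in $I$. This constructs the process on $\mathbb Z$, and identifies it with the limit of large periodic lattices.

\section{Phase Diagram}\label{sec:phase}

We begin with $\lambda<1$, where standard methods suffice.

\begin{theorem}\label{th:diss}
Let $0\le\lambda<1$, and let the initial density of hot sites be $h>0$.

(a) The system fixates if $\sigma<2(1-\lambda)$.

(b) There is a finite $\sigma_0$, independent of $\lambda$, such that $\inf_t\rho_a(t)>0$ for $\sigma\ge\sigma_0$.

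(c) For $\lambda=0$ one has $hP_\sigma(t)\le\rho_a(t)\le P_\sigma(t)$. Here $P_\sigma$ is a directed percolation survival probability that does not depend on the initial state.
\end{theorem}

{\it Absorbing phase:} By translation invariance,
\begin{equation}
\frac{d\langle E_0\rangle}{dt}=\Big\langle\tau_0\Big[\frac\sigma2-(1-\lambda)S_0\Big]\Big\rangle
\le-\Big(1-\lambda-\frac\sigma2\Big)\rho_a .
\end{equation}
Since $\langle E_0\rangle\ge0$, the integral of $\rho_a$ is finite when $\sigma<2(1-\lambda)$. This proves (a).

{\it Percolation paths:} We use a graphical representation in the manner of Ref.~\cite{TEHarris}. A path runs forward in time along a site. When $(i,i+1)$ rings, a path at $i$ or $i+1$ may continue from $i$ if $r\xi\ge1$, and from $i+1$ if $(1-r)\xi\ge1$. If neither holds it ends. Since $\lambda S_i\ge0$, a path that starts on a hot site stays on hot sites. For $\lambda=0$, induction over the rings in the light cone shows that every hot site is reached in this way.

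Let $D_t$ be the set of sites at time zero from which a path reaches $\{0,1\}$ at time $t$. Put $P_\sigma(t)=\Pr(D_t\ne\emptyset)$, which is nonincreasing in $t$. The set $D_t$ is finite and independent of the initial state, so its leftmost point is hot with probability $h$. Hence $\rho_a\ge hP_\sigma$ for all $\lambda$, while $\rho_a\le P_\sigma$ for $\lambda=0$. This proves (c).

{\it Active phase:} Call a ring good if $r\xi\ge1$ and $(1-r)\xi\ge1$. Its probability $g$ tends to one as $\sigma\to\infty$. Fix a time step $s$. For $i+n$ even, call $(i,n)$ open if during $(ns,(n+1)s]$ both bonds at $i$ ring, and all rings on the four bonds touching $\{i-1,i,i+1\}$ are good. Paths then lead from $(i,ns)$ to both points $(i\pm1,(n+1)s)$.

These events have a finite range of dependence, and each has probability at least $1-2\exp(-s)-4s(1-g)$. This is arbitrarily close to one if we take first $s$ and then $\sigma$ large. Such a field dominates an independent field of density arbitrarily close to one \cite{LSS}, and independent directed site percolation survives at high density. Thus $\inf_tP_\sigma(t)>0$, which proves (b).

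By (c), the initial state changes the activity at $\lambda=0$ by a bounded factor at most, uniformly in $t$ and $\sigma$. At this exactly percolative end of the critical line, initial disorder therefore cannot change the exponents of $\rho_a$.

\section{The Conserved Energy Exchange Model}\label{sec:cons}

From now on $\lambda=1$ and $\sigma=0$. The control parameter is the density $e=\langle E_0\rangle$.

\subsection{Existence of the transition}

\begin{theorem}\label{th:exist}
Let the initial state be ergodic, with density $e$.

(a) If $e\ge1$, almost surely every bond is updated infinitely often.

(b) If $e<1/24$, the system fixates and a positive fraction of the bonds is never updated. For independent, identically distributed energies the same holds whenever $e<1/12$.
\end{theorem}

The initial state together with the independent clocks and variables $r$ is ergodic, so translation invariant events have probability zero or one.

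\begin{lemma}\label{lem:all}
Almost surely, if one bond is updated infinitely often, then all bonds are.
\end{lemma}

\begin{proof}
Consider only the updates of $b=(0,1)$ and $b'=(1,2)$. No other update changes $E_1$. We claim that, after any stopping time, the next three of them all occur and are all at $b$ with conditional probability at most $11/12$.

An update of $b$ leaves $E_1\ge1/2$ with probability at least $1/2$. If site $1$ is then cold, a second update of $b$ needs $E_0\ge1$. It therefore has $S_0\ge3/2$, and it makes site $1$ hot with probability $1-1/S_0\ge1/3$. Once site $1$ is hot, $b'$ rings before $b$ with probability $1/2$, and that ring is an update. The product of these three bounds is $1/12$, which proves the claim.

So there is no infinite run of updates of $b$ without an update of $b'$. Reflection and induction finish the proof.
\end{proof}

{\it Active phase:} Suppose that the conclusion of (a) fails. By Lemma~\ref{lem:all} and ergodicity, the system fixates. The net energy $Q_i$ carried from $i$ to $i+1$ is then finite, its law does not depend on $i$, and
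\begin{equation}
\frac1n\sum_{i=1}^n\big[E_i(\infty)-E_i(0)\big]=\frac{Q_0-Q_n}{n}\to0
\end{equation}
in probability. The ergodic theorem gives $e=\langle E_0(\infty)\rangle$. All final energies are below one, so $e<1$. This proves (a), by the usual mass conservation argument (compare Ref.~\cite{AG}).

{\it A Lyapunov function:} For (b) we show, as in Ref.~\cite{RS}, that the activity may never reach the origin. The following function takes the place of the abelian property.

Consider the half-line $k=1,2,\dots$, with no bond to the left of site $1$. Put $\theta=12$, $\Lambda=14/5$ and
\begin{equation}
R_k=E_1+\dots+E_k,\qquad W_k=\Lambda^{-k}\exp(\theta R_k).
\end{equation}
Define $\Phi=\sum_{k\ge1}W_k\,G(E_k)$, where
\begin{equation}
G(x)=\begin{cases}(1+x)^{-1/2},&0\le x<1,\\[2pt] \tfrac12\,x^{-1/2},&x\ge1.\end{cases}
\end{equation}

\begin{lemma}\label{lem:lyap}
If the total energy is finite, $\Phi$ is a supermartingale.
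\end{lemma}

\begin{proof}
At fixed finite total energy, both $\Phi$ and the total update rate are bounded. It is enough to show that the drift of $\Phi$ is nonpositive in every configuration.

An update of $(k,k+1)$ leaves every $R_j$ with $j\ne k$ unchanged. It therefore alters only the terms $k$ and $k+1$ of $\Phi$, and it leaves $W_{k+1}$ fixed. The new value $u$ of $E_{k+1}$ is uniform on $(0,S_k)$, and the new $W_k$ equals $\Lambda\exp(-\theta u)W_{k+1}$. After the update the two terms have mean sum $W_{k+1}A(S_k)$, where
\begin{equation}
A(S)=\frac1S\int_0^S\big[G(u)+\Lambda\exp(-\theta u)\,G(S-u)\big]du .
\end{equation}
For $S\ge1$,
\begin{equation}
\int_0^SG(u)\,du=\sqrt S-(3-2\sqrt2).
\end{equation}
The function $G$ is nonincreasing. For $0<u\le1$ this gives $G(S-u)\le(2-u)^{-1/2}$, and convexity then gives
\[
G(S-u)\le2^{-1/2}+(1-2^{-1/2})\,u .
\]
The last bound also holds for $u>1$, because $G\le1$. The second part of the integral is thus at most
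\[
\frac{14}5\Big[\frac{2^{-1/2}}{12}+\frac{1-2^{-1/2}}{144}\Big]<0.171<3-2\sqrt2 .
\]
Hence $A(S)\le S^{-1/2}$, and the drift of $\Phi$ is at most
\begin{equation}
\sum_k\tau_kW_{k+1}\big[S_k^{-1/2}-G(E_{k+1})\big]-\sum_k\tau_kW_kG(E_k).\label{eq:drift}
\end{equation}

Take an active bond $(k,k+1)$. If site $k+1$ is cold, then site $k$ is hot. So $S_k\ge1+E_{k+1}$, and the square bracket is nonpositive. If site $k+1$ is hot, then $S_k^{-1/2}\le2G(E_{k+1})$, and the bracket is at most $G(E_{k+1})$. The first sum in \eqref{eq:drift} is therefore at most $\sum_{j\ \rm hot}W_jG(E_j)$. The second sum is at least this large, since $\tau_j=1$ whenever $j$ is hot.
\end{proof}

\begin{lemma}\label{lem:wall}
On the half-line, suppose that initially $R_k\le k/12$ for all $k$. Then site $1$ ever becomes hot with probability at most $1/800$.
\end{lemma}

\begin{proof}
First let the total energy be finite, and consider the supermartingale
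\[
\Psi=\Phi-\sum_k\Lambda^{-k}=\sum_k\Lambda^{-k}\big[\exp(\theta R_k)G(E_k)-1\big].
\]
Every term is nonnegative, because $R_k\ge E_k$ and $\exp(12x)G(x)\ge1$. Initially $\Psi\le\sum_k(\exp(1)/\Lambda)^k<34$. If site $1$ is hot, the first term alone is at least $[\tfrac12\exp(12)-1]/\Lambda>29000$. By the maximal inequality for nonnegative supermartingales, this ever happens with probability at most $34/29000<1/800$.

In general, set the initial energies beyond site $N$ to zero. This preserves the hypothesis. It does not change the history of site $1$ up to time $t$ once $N$ lies outside the light cone. Let $N\to\infty$ and then $t\to\infty$.
\end{proof}

{\it Absorbing phase:} Delete the bond $(0,1)$ and run the two half-lines with their original clocks. If neither end site ever becomes hot, this is also the evolution of the full system, and $(0,1)$ is never updated.

For a nonnegative stationary sequence of mean $e$, the maximal ergodic inequality states that $\Pr(\sup_kR_k/k>c)\le e/c$. So the hypothesis of Lemma~\ref{lem:wall} holds on both sides with probability at least $1-24e$. For independent energies with $e<1/12$, it holds with probability at least $(1-12e)^2$. On this event, $(0,1)$ is never updated with probability at least $1-2/800$. By ergodicity such bonds almost surely have positive density, and Lemma~\ref{lem:all} gives fixation. This completes the proof of Theorem~\ref{th:exist}.

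\subsection{Critical behaviour and exponents}

{\it Initial conditions:} We start from
\begin{equation}
E_i=e\,X_iY_i .\label{eq:ic}
\end{equation}
The background $X$ is any nonnegative ergodic sequence of mean one whose law does not depend on $e$. The $Y_i$ are gamma variables of mean one and variance $v\in(0,1]$, independent of each other and of $X$.

The choice $X\equiv1$, $v=1$ gives independent exponential energies. This is the random initial condition, that is, the large-size limit of a uniformly random division of a fixed total energy. Small $v$ describes weak noise on an arbitrary background, such as a flat state or a rescaled stationary state.

We also allow a preparation of total duration $t_0<\infty$, the same for all $e$. The system first evolves normally. It is then reactivated: for some time each site, hot or cold, hands its energy to its two neighbours at rate one. This produces the natural initial conditions of Ref.~\cite{BBM}. During reactivation an end of the light cone moves when the site just outside it is selected, so \eqref{eq:cone} still holds.

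We measure $t$ from the end of the preparation, put $T=t+t_0$, and write $\rho_a(t;e)$ for the activity. Let $e_c$ be the infimum of the densities at which the system does not fixate, and let $\Delta=e-e_c$. The prepared state is ergodic with density $e$, so Theorem~\ref{th:exist} gives $1/24\le e_c\le1$. For the random initial condition it gives $1/12\le e_c\le1$. The numerical estimate is $0.75243(3)$ \cite{BBM}.

Dynamic scaling means that, for every real $x$,
\begin{equation}
\lim_{t\to\infty}t^\alpha\rho_a\big(t;e_c+xt^{-1/\nu_\parallel}\big)=F(x),\label{eq:scaling}
\end{equation}
where $F(0)>0$ and $F$ is not constant. We also define the relaxation rate and the activity fluctuation,
\begin{align}
\kappa(e)&=\liminf_{t\to\infty}\big[-t^{-1}\ln\rho_a(t;e)\big],\\
\chi(t;e)&=\liminf_{N\to\infty}N^{-1}\,\mathrm{Var}\sum_{j=1}^N\tau_j(t).
\end{align}
The usual scaling picture gives $\kappa\sim|\Delta|^{\nu_\parallel}$ below $e_c$. It also gives correlations of size $t^{-2\alpha}$ over a range $t^{1/z}$, where $z=\nu_\parallel/\nu_\perp$. That is,
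\begin{equation}
\chi\big(t;e_c+xt^{-1/\nu_\parallel}\big)=O\big(t^{1/z-2\alpha}\big)\label{eq:chi}
\end{equation}
uniformly for bounded $x$.

\begin{theorem}\label{th:exp}
Fix any $X$, any $v\in(0,1]$ and any finite preparation.

(a) If \eqref{eq:scaling} holds, then $\nu_\parallel\ge2$.

(b) With no scaling assumption, for all $0<e<e_c$,
\[
\kappa(e)\le\frac{(e_c-e)^2}{v\,e^2}.
\]

(c) Suppose that $\rho_a(t;e_c)=t^{-\alpha+o(1)}$, and that $\rho_a(\infty;e)=\Delta^{\beta+o(1)}$ as $\Delta\downarrow0$. Then
\[
\inf_t\rho_a(t;e)\big/\rho_a(\infty;e)\le\Delta^{2\alpha-\beta+o(1)} .
\]

(d) If \eqref{eq:scaling} and \eqref{eq:chi} hold, then $\nu_\perp\ge2$. This remains true when $t_0$ grows with $t$, however fast.

Parts (a), (c) and (d) hold with any positive density in place of $e_c$.
\end{theorem}

All four parts follow from two inequalities valid at finite times.

\begin{lemma}\label{lem:tilt}
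Let $e,e'>0$ and $p>1$, with $\delta=e/e'-1>-1/p$. Put $m_p=[(1+\delta)^p/(1+p\delta)]^{1/v}$ and $U(e)=-\ln\rho_a(t;e)$. Then
\begin{equation}
\Big(1-\frac1p\Big)U(e)\le U(e')+\frac{2(T+1)}p\,(m_p-1).\label{eq:main}
\end{equation}
Moreover,
\begin{equation}
v\,\big[e\,\partial_e\rho_a(t;e)\big]^2\le\chi(t;e).\label{eq:cr}
\end{equation}
\end{lemma}

\begin{proof}
Condition on $X$, on the clocks and on all splitting variables. Then $\tau_0(t)$ is a function of the variables $Z_i=eY_i$ in the light cone $I$, and this function does not depend on $e$. Each $Z_i$ has density
\[
f_e(y)=\frac{y^{1/v-1}\exp[-y/(ve)]}{\Gamma(1/v)\,(ve)^{1/v}} .
\]
Hence $\rho_a(t;e')=\langle\tau_0(t)\,\ell\rangle_e$, where $\ell=\prod_{i\in I}f_{e'}(Z_i)/f_e(Z_i)$. Since $\tau_0\in\{0,1\}$, H\"older's inequality gives
\[
\rho_a(t;e')\le\rho_a(t;e)^{1-1/p}\,\langle\ell^p\rangle_e^{1/p}.
\]
A gamma integral shows that $\int f_{e'}^pf_e^{1-p}\,dy=m_p$. The cone is independent of the $Z_i$, so \eqref{eq:cone} with $|J|=2$ yields
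\[
\langle\ell^p\rangle_e=\big\langle m_p^{|I|}\big\rangle=m_p^2\exp[2T(m_p-1)].
\]
Taking logarithms and using $\ln m_p\le m_p-1$ proves \eqref{eq:main}.

Inequality \eqref{eq:cr} is a Cram\'er--Rao bound. Let $B_N=\sum_{j=1}^N\tau_j(t)$, and let $I_N$ be its light cone. We have $e\,\partial_e\ln f_e(Z_i)=(Y_i-1)/v$. The likelihood ratio and its derivative have bounded second moments for $e'$ near $e$, so we may differentiate under the average:
\[
Ne\,\partial_e\rho_a=\langle B_N\Sigma_N\rangle,\qquad\Sigma_N=\frac1v\sum_{i\in I_N}(Y_i-1).
\]
The variable $\Sigma_N$ has mean zero and variance $(N+1+2T)/v$. By the Cauchy--Schwarz inequality,
\[
vN^2(e\,\partial_e\rho_a)^2\le(N+1+2T)\,\mathrm{Var}\,B_N .
\]
Divide by $N^2$ and let $N\to\infty$.
\end{proof}

A simpler form of \eqref{eq:main} is useful. If $p^2\delta^2\le v/4$, then $|p\delta|\le1/2$. The bounds $y-y^2\le\ln(1+y)\le y$ for $|y|\le1/2$ give $\ln m_p\le p^2\delta^2/v\le1/4$. Hence $m_p-1\le\frac32p^2\delta^2/v$, and
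\begin{equation}
(1-1/p)\,U(e)\le U(e')+3(T+1)\,p\,\delta^2/v .\label{eq:simple}
\end{equation}

{\it Critical window and $\nu_\parallel$:} Under \eqref{eq:scaling}, $U(e_c)=O(\ln t)$. Let $t\to\infty$ with $\Delta\ne0$ such that $\epsilon=|\Delta|\sqrt{T\ln t}\to0$, and choose $p=(\ln t)/\epsilon$. Then $p\to\infty$ and
\[
p^2\Delta^2=\frac{\ln t}T\to0,\qquad Tp\Delta^2=\epsilon,\qquad\frac{U(e_c)}p=O(\epsilon).
\]
Apply \eqref{eq:simple} to the pair $e_c$, $e_c+\Delta$ in both orders. This gives $U(e_c+\Delta)-U(e_c)=O(\epsilon)$, or
\begin{equation}
\frac{\rho_a(t;e_c+\Delta)}{\rho_a(t;e_c)}=1+O\big(|\Delta|\sqrt{T\ln t}\big).\label{eq:window}
\end{equation}
If $\nu_\parallel<2$, the choice $\Delta=xt^{-1/\nu_\parallel}$ makes the error vanish. Then $F(x)=F(0)$ for every $x$, a contradiction. This proves (a) and excludes the DP value $1.7338$. By \eqref{eq:window}, that value is still excluded if $t_0$ grows as fast as $t^{1.15}$.

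{\it Relaxation time:} Let $e'>e$ be a density that does not fixate. Then $\int_0^\infty\rho_a(t;e')\,dt=\infty$, so $\kappa(e')=0$. Dividing \eqref{eq:main} by $t$ and taking the lower limit gives $\kappa(e)\le2(m_p-1)/(p-1)$. As $p\downarrow1$ this becomes
\begin{equation}
\kappa(e)\le\frac2v\Big[\frac{e'}e-1-\ln\frac{e'}e\Big]\le\frac{(e'-e)^2}{v\,e^2}.\label{eq:kappa}
\end{equation}
The infimum over $e'$ proves (b). The relaxation time $1/\kappa$ is thus at least $ve^2/\Delta^2$, with a prefactor that does not involve $t_0$. DP predicts the much shorter time $|\Delta|^{-1.73}$.

{\it Undershooting, $\alpha$ and $\beta$:} Take $t=\Delta^{-2}$ and fix $p$. The last term of \eqref{eq:simple} stays bounded as $\Delta\downarrow0$, so
\[
\rho_a(\Delta^{-2};e_c+\Delta)\le C_p\,\rho_a(\Delta^{-2};e_c)^{1-1/p}.
\]
Since $p$ is arbitrary, the left side is at most $\Delta^{2\alpha+o(1)}$. This proves (c).

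For DP, $2\alpha-\beta=0.042$ is positive. With these exponents the activity must therefore dip below its stationary value by an unbounded factor. No fixed preparation time can give both the DP values of $\alpha,\beta$ and a decay free of undershooting.

{\it Fluctuations and $\nu_\perp$:} Choose $x$ with $F(x)\ne F(0)$. Integrate the square root of \eqref{eq:cr} from $e_c$ to $e_c+xt^{-1/\nu_\parallel}$, and use \eqref{eq:scaling} and \eqref{eq:chi}. After multiplying by $t^\alpha$ we obtain
\[
|F(x)-F(0)|+o(1)\le C\,t^{1/(2z)-1/\nu_\parallel}.
\]
Hence $\nu_\perp=\nu_\parallel/z\ge2$, whereas DP has $1.0969$. The preparation time does not appear explicitly in \eqref{eq:cr}, so it may depend on $t$ in any way. This proves (d).

The depinning values $\nu_\perp=4/3$ and $\nu_\parallel=40/21$ of Ref.~\cite{GDM} also violate these bounds. They too cannot describe relaxation from the states \eqref{eq:ic}. There is no conflict, because that work uses hyperuniform initial states.

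\subsection{The Minimal Model}

In the minimal model \cite{Ghosh,BBM} a bond is active when one of its sites has $E_i\le1$, and the active phase lies at low density. The proof of Lemma~\ref{lem:tilt} uses only the light cone, so it holds unchanged. Parts (a), (c) and (d) of Theorem~\ref{th:exp} follow at any proposed critical density, with $\Delta=e_c-e$. The first inequality in \eqref{eq:kappa} also holds for $e'<e$, and it gives $\kappa=O(\Delta^2)$ next to any limit of non-fixating densities. DP relaxation from the states \eqref{eq:ic} is therefore excluded for this model too. We have not proved that it has an absorbing phase.

The argument also covers the one-dimensional fixed-energy Manna model started from Poisson occupation numbers of mean $e$. Its light cone again grows linearly. Now $m_p=\exp[(e')^pe^{1-p}-pe'+(p-1)e]$, which is again $1+O(p^2\delta^2)$ for small $p\delta$. The slow flattening of the background described in Ref.~\cite{nomanna} thus cannot restore the scaling \eqref{eq:scaling} with DP exponents.

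\section{Summary}

We have proved that the EEM has both an absorbing and an active phase, for every $\lambda<1$ and at the conserved point. At $\lambda=0$ it is exactly a directed percolation process, and its activity is insensitive to the initial state. At the conserved point, relaxation with DP exponents is impossible from random initial conditions, from natural ones prepared in finite time, and from any ergodic background carrying the weak noise \eqref{eq:ic}.

These statements concern the infinite line. They do not cover noiseless hyperuniform states, or a finite periodic lattice that is fully relaxed before its size is increased. They therefore do not contradict the finite-size data of Ref.~\cite{BBM}, and they do not determine the stationary exponents. Uniqueness of the transition, the strict inequality $e_c<1$ and the universality class for $0<\lambda<1$ remain unproved.

\begin{thebibliography}{99}
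\bibitem{Hinrichsen} H. Hinrichsen, Adv. Phys. {\bf 49}, 815 (2000).
\bibitem{Jensen} I. Jensen, J. Phys. A {\bf 32}, 5233 (1999).
\bibitem{Rossi} M. Rossi, R. Pastor-Satorras, and A. Vespignani, Phys. Rev. Lett. {\bf 85}, 1803 (2000).
\bibitem{nomanna} M. Basu, U. Basu, S. Bondyopadhyay, P. K. Mohanty, and H. Hinrichsen, Phys. Rev. Lett. {\bf 109}, 015702 (2012).
\bibitem{BBM} U. Basu, M. Basu, and P. K. Mohanty, arXiv:1206.2825.
\bibitem{Ghosh} A. Ghosh, U. Basu, A. Chakraborti, and B. K. Chakrabarti, Phys. Rev. E {\bf 83}, 061130 (2011); M. Basu, U. Gayen, and P. K. Mohanty, arXiv:1102.1631.
\bibitem{LW} P. Le Doussal and K. J. Wiese, Phys. Rev. Lett. {\bf 114}, 110601 (2015).
\bibitem{GDM} P. Grassberger, D. Dhar, and P. K. Mohanty, Phys. Rev. E {\bf 94}, 042314 (2016).
\bibitem{KK} S. Kwon and J. M. Kim, Phys. Rev. E {\bf 94}, 012113 (2016).
\bibitem{RS} L. T. Rolla and V. Sidoravicius, Invent. Math. {\bf 188}, 127 (2012).
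\bibitem{PR} M. Podder and L. T. Rolla, arXiv:2001.04268.
\bibitem{HJJ} C. Hoffman, T. Johnson, and M. Junge, arXiv:2406.01731; C. Hoffman, T. Johnson, M. Junge, and J. Meisel, arXiv:2605.00207.
\bibitem{Harris} A. B. Harris, J. Phys. C {\bf 7}, 1671 (1974).
\bibitem{CCFS} J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. {\bf 57}, 2999 (1986).
\bibitem{TEHarris} T. E. Harris, Ann. Probab. {\bf 6}, 355 (1978).
\bibitem{LSS} T. M. Liggett, R. H. Schonmann, and A. M. Stacey, Ann. Probab. {\bf 25}, 71 (1997).
\bibitem{AG} G. Amir and O. Gurel-Gurevich, Electron. Commun. Probab. {\bf 15}, 119 (2010).
\end{thebibliography}

\end{document}
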